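\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\B{{\mathcal B}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\et{\text{\'et}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmpt}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}

\title[Semistability and cohomology with small coefficients]
{Semistable reduction and \'etale cohomology with small coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an abelian variety over a discretely valued field. We show that
for every integer $n\ge 5$ not divisible by the residue characteristic, and
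every $k$ with $0<k<2\dim X$, the action of inertia on the $k$-th \'etale
cohomology group of $X$ modulo $n$ determines whether $X$ is semistable (up to
a quadratic twist, when $k$ is even). Earlier criteria excluded a set of prime
powers $n$ that grows with $k$. The bound $n\ge5$ is best possible in every
dimension and every degree, and no hypothesis is needed in residue
characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $F$ is a field with a discrete valuation $v$ of residue characteristic
$p\ge0$, and $X$ is an abelian variety of dimension $d$ over $F$. Write $\bar X$
for its base change to a separable closure, and $I$ for an inertia group above
$v$. By a theorem of Grothendieck \cite{SGA7}, the action of $I$ on
$H^1_{\et}(\bar X,\Z_\ell)$, for any one prime $\ell\ne p$, decides whether $X$
is semistable at $v$. One would like to know which finite cohomology groups
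$H^k_{\et}(\bar X,\Z/n\Z)$, with $0<k<2d$ and $p\nmid n$, decide the same
question.

For $k=1$ the answer is known. Raynaud showed that triviality of the action for
some $n\ge3$ is sufficient for semistability (4.7 of \cite{SGA7}). Silverberg
and Zarhin (\cite{degree}, \cite{banff}) showed that for $n\ge5$ semistability
is equivalent to the vanishing of $(\sigma-1)^2$ modulo $n$ for all
$\sigma\in I$.

They took up the higher cohomology groups in \cite{SZ}. Fix $r>k$, and let
$N(r)$ be the set of prime powers $\ell^m$ with $0\le m(\ell-1)\le r$. The main
result of that paper (Theorem 5.10) concerns integers $n\notin N(r)$. It states
that $(\sigma-1)^r$ kills $H^k_{\et}(\bar X,\Z/n\Z)$ for all $\sigma\in I$
exactly when $X$ is semistable, or $k$ is even and $X$ is ``briefly unstable''.
When $2\le k\le 2d-2$, the prime powers with $\ell\ge5$ and $m(\ell-1)=r$ can be
deleted from $N(r)$, which leaves a set $N'(r)$ (Theorem 6.1 of \cite{SZ}). When
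$p=2$ the statements about brief instability assume that $v$ is henselian. Even
for $r=k+1$, these results exclude all the primes up to $k+1$ and all the powers
of $2$ up to $2^{k+1}$. Example 6.2 of \cite{SZ} shows that this is unavoidable
for criteria based on the vanishing of $(\sigma-1)^r$. It does not show that the
information about semistability has been lost modulo such $n$.

We prove here that it has not been lost, as long as $n\ge5$. Call an automorphism
of $H^k_{\et}(\bar X,\Z/n\Z)$ {\em standard} if, in some basis of this
$\Z/n\Z$-module, its matrix is $\wedge^k(h)$ for some $h\in\GL_{2d}(\Z/n\Z)$ with
$(h-1)^2=0$. The basis is arbitrary, so the cup product plays no role in the
definition. Our main result (Theorem \ref{main}) says that for all $n\ge5$ with
$p\nmid n$ and all $0<k<2d$, every $\sigma\in I$ acts as a standard automorphism
if and only if $X$ is semistable (for odd $k$), or some quadratic twist of $X$ is
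semistable (for even $k$). Twists must be allowed for even $k$, since they do not
change the cohomology. For $k=1$ this is the criterion of \cite{degree} and
\cite{banff}.

The exceptional set is therefore $\{1,2,3,4\}$, whatever the degree. For these
four values of $n$, and for every $d$ and $k$, no property of the Galois module
$H^k_{\et}(\bar X,\Z/n\Z)$ can serve as a criterion (Example \ref{sharp}). For
$n$ outside the exceptional sets of \cite{SZ}, the vanishing condition of that
paper remains the simpler test, and we show that it too is valid with no
hypothesis on $F$ when $p=2$ (Corollary \ref{nohyp}).

The proof comes down to the cases where $n$ is a prime $\ell\ge5$, or $9$, or
$8$. After fixing notation in \S\ref{notation}, we show in \S\ref{linalg} that in
these cases the Jordan decomposition of $\sigma$ is integral. The inequalities of
\S\ref{ineq} are used in \S\ref{primelevel} to treat prime $n$, by playing two
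characters of the representation ring of $\Z/\ell\Z$ against each other. In
\S\S\ref{nine}--\ref{eight} we treat $n=9$ and $n=8$. There the action of
$\sigma$ modulo $n$ determines the monodromy operator modulo $\ell$, and we study
the pencil spanned by that operator and $\sigma-1$. The idea of comparing Jordan
forms along a pencil comes from the theory of rank varieties and generic Jordan
types (\cite{Carlson}, \cite{FPS}), and associated graded modules are used in a
related way in Theorem 3.12 of \cite{SZ}. Quadratic twists are the subject of
\S\ref{twists}. The results on cohomology, and the examples, are in
\S\ref{mainsect}.

\section{Notation and definitions}
\label{notation}

We keep the notation $F$, $v$, $p$, $X$, $d$ of the introduction. The group
$I\subset\Gal(F^s/F)$ is the inertia group of a fixed extension of $v$ to a
separable closure $F^s$. The integer $k$ always satisfies $0<k<2d$. For a prime
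$\ell\ne p$, let $\rho_\ell$ be the representation of $I$ on
$H^1_{\et}(\bar X,\Z_\ell)$. A {\em quadratic twist} of $X$ is the twist by a
continuous character $\Gal(F^s/F)\to\{\pm1\}$, which may be trivial.

\begin{defn}
An automorphism of a free $\Z/n\Z$-module of rank $\binom{2d}{k}$ is
{\em standard} if its matrix in some basis is $\wedge^k(h)$, where
$h\in\GL_{2d}(\Z/n\Z)$ and $(h-1)^2=0$.
\end{defn}

A standard automorphism remains standard modulo each divisor of $n$. When $n$ is
prime, being standard means having one of at most $d+1$ Jordan forms.

If $A$ is an endomorphism of a free module $M$, define commuting endomorphisms
$A^{(i)}$ of $\wedge^k(M)$ by $\wedge^k(1+zA)=\sum_i z^iA^{(i)}$. Then $A^{(1)}$
is the action of $A$ by the Leibniz rule, and $(A^{(1)})^2=2A^{(2)}$ if $A^2=0$.
We write $J_m$ for a Jordan block of size $m$.

For real $z$ put
$$P_z=1+zt+t^2.$$
For real polynomials in $t$, we write $f\le f'$ if the inequality holds for each
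coefficient. We write $f\prec f'$ if $f$ and $f'$ are monic of the same degree
$\ge2$, have constant term $1$, and every other coefficient of $f$ is strictly
less than that of $f'$. The relation $\prec$ is preserved under multiplication by
$1+t$, and by $P_z$ for $z>0$.

\section{Linear algebra lemmas}
\label{linalg}

By the theory of elementary divisors, a free module of finite rank over a
principal ideal domain, with an endomorphism of square zero, is a direct sum of
stable free submodules of rank at most $2$. If the rank is even, they can all be
taken of rank $2$. We use this without comment.

Suppose $M=L_1\oplus\cdots\oplus L_d$, where the $L_i$ are free of rank $2$ and
stable under the operators being considered, and the action on each
$\wedge^2(L_i)$ is trivial. Then
\begin{equation}
\label{planes}
\wedge^k(M)\cong\bigoplus_{S\subseteq\{1,\dots,d\}}
\Bigl(\bigotimes_{i\in S}L_i\Bigr)^{\oplus m_S},
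\qquad m_S=\binom{d-|S|}{(k-|S|)/2},
\end{equation}
where $m_S=0$ unless $k-|S|$ is even and non-negative. Note that $m_S>0$ if $k$ is
odd and $|S|=1$, and also if $k$ is even and $|S|=2$.

Over a commutative ring $R$, let
$$\B_j=R[\epsilon_1,\dots,\epsilon_j]/(\epsilon_1^2,\dots,\epsilon_j^2),\qquad
h_j=\prod_i(1+\epsilon_i),\qquad \nu_j=\sum_i\epsilon_i.$$
We view $h_j$ and $\nu_j$ as multiplication operators on
$\B_j=\B_1^{\otimes j}$.

\begin{lem}
\label{pencil}
If $\alpha,\beta\in R$ and $\alpha+\beta$ is a unit, then
$\alpha\nu_j+\beta(h_j-1)$ is conjugate to $\nu_j$.
\end{lem}

\begin{proof}
We have $h_j-1=\sum_i\epsilon_iw_i$ with $w_i=\prod_{m<i}(1+\epsilon_m)$. The
substitution $\epsilon_i\mapsto(\alpha+\beta w_i)\epsilon_i$ is an automorphism of
the algebra $\B_j$ which takes $\nu_j$ to the given element.
\end{proof}

\begin{lem}
\label{shape}
Suppose $(n,\ell)=(9,3)$ or $(8,2)$. Every standard automorphism is a direct sum
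of automorphisms $h_j\otimes(1+\ell Z)$ of modules $\B_j\otimes L$, where $L$ is
free over $R=\Z/n\Z$ and $Z\in\End(L)$. If $n=8$, then each $Z$ is nilpotent.
\end{lem}

\begin{proof}
Write $h=1+\Delta$. Choose vectors whose images under $\Delta$ reduce to a basis
for the image of $\Delta$ modulo $\ell$. They generate a free module over the
self-injective ring $\B_1$, with $\epsilon_1$ acting as $\Delta$. This submodule
is therefore a direct summand. On a complement we have $\Delta=\ell Z_0$, and
$Z_0^2\equiv0 \pmod 2$ if $n=8$. Each exterior power of $1+\ell Z_0$ has the form
$1+\ell Z$, where $Z$ is congruent modulo $\ell$ to the Leibniz action of $Z_0$.
Now expand the exterior power of the direct sum.
\end{proof}

\begin{asmpt}
\label{setup}
In the rest of this section and in \S\S\ref{primelevel}--\ref{eight}, $\ell$ is a
prime, and $n=\ell$, $9$, or $8$ according as $\ell\ge5$, $\ell=3$, or $\ell=2$.
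Further, $T$ is a free $\Z_\ell$-module of rank $2d$, and $g$ is an automorphism
of $T$ such that:
\begin{enumerate}
\item[(a)] $g$ preserves a non-degenerate alternating form on $T\otimes\Q_\ell$,
\item[(b)] $(g^m-1)^2=0$ for some positive integer $m$,
\item[(c)] $\wedge^k(g)$ is conjugate modulo $n$ to $\wedge^k(h)$, where
$h=1+\Delta\in\GL_{2d}(\Z/n\Z)$ and $\Delta^2=0$.
\end{enumerate}
Let $K=\bar\F_\ell$ and $M=T\otimes K$. Let $q=\ell$ if $\ell$ is odd, and $q=4$
if $\ell=2$. Let $a$ be the rank of $\Delta$ modulo $\ell$.
\end{asmpt}

\begin{prop}
\label{jordan}
Possibly after replacing $g$ by $-g$ when $k$ is even, the following hold.
\begin{enumerate}
\item[(i)] $g^\ell=1$ on $M$.
\item[(ii)] $g=s(1+D)$, where $s,D\in\End(T)$ commute, $s^q=1$, and $D^2=0$.
\item[(iii)] If $n=8$ or $9$, then the pairs $(\wedge^k(g),D^{(1)})$ and
$(\wedge^k(h),\Delta^{(1)})$ are simultaneously conjugate modulo $\ell$.
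\end{enumerate}
\end{prop}

\begin{proof}
By (c), the product of any $k$ of the $2d$ eigenvalues of $g$ on $M$ is $1$. Since
$0<k<2d$, the eigenvalues have a common value $\gamma$, and $\gamma^k=1$. By (a),
$\gamma=\gamma^{-1}$. After the permitted change of sign, $g$ is thus unipotent on
$M$. Since $h^\ell=1+\ell\Delta$, the operator $g^\ell$ is trivial on
$\wedge^k(M)$. It then preserves each $k$-dimensional subspace of $M$, so it is a
scalar. This gives (i).

It follows that $g^q=1+qD$ with $D\in\End(T)$. A root of unity congruent to $1$
modulo $q$ equals $1$ (Minkowski and Serre; see \cite{serrelem}), so $g^q$ is
unipotent by (b). Hence $g^{qm}-1$ is $g^q-1$ times an operator which commutes
with it and is invertible over $\Q_\ell$. Therefore $D^2=0$, and (ii) holds with
$s=g(1-D)$.

If $n=8$ or $9$, then modulo $n$ we have $\wedge^k(g)^q=1+qD^{(1)}$ and
$\wedge^k(h)^q=1+q\Delta^{(1)}$. Since $n/q=\ell$, we obtain (iii).
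\end{proof}

We fix this choice of sign. Our goal is to prove that $s=1$, or else $k$ is even
and $s=-1$.

In the next lemma $\ell$ is odd. A ``module'' there is a finite-dimensional
$K$-vector space with an operator whose $\ell$-th power is $1$, acting diagonally
on tensors. The lemma and its proof apply equally to operators whose $\ell$-th
power is $0$, acting on tensors by the Leibniz rule. For $0<j<\ell$, define an
additive function $\chi_j$ on modules, and a polynomial $\lambda_j$, by
$$\chi_j(J_m)=\frac{\sin(mj\pi/\ell)}{\sin(j\pi/\ell)},\qquad
\lambda_j(L)=\sum_i\chi_j(\wedge^i(L))\,t^i.$$
The formulas that follow go back to Almkvist and Fossum \cite{AF}.

\begin{lem}
\label{green}
We have $\lambda_j(L\oplus L')=\lambda_j(L)\lambda_j(L')$. With
$z=2\cos(j\pi/\ell)$ and $\delta=(-1)^j$, we have
$$\lambda_j(J_1)=1+t,\qquad \lambda_j(J_2)=P_z,\qquad
\lambda_j(J_\ell)=1+t^\ell,$$
$$\lambda_j(J_{\ell-1})=\frac{1+\delta t^\ell}{1+\delta t},\qquad
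\lambda_j(J_{\ell-2})=\frac{1+t^\ell}{P_{\delta z}}.$$
\end{lem}

\begin{proof}
We use the following facts about tilting modules for $\SL_2$ over $K$ (see
\S\S1--2 of \cite{Donkin}). They are closed under tensor products and direct
summands. The symmetric powers $S^{m-1}$ of the natural module are tilting for
$1\le m\le\ell$. Every other indecomposable tilting module is a summand of a tensor
product with $S^{\ell-1}$, and its formal character is divisible by that of
$S^{\ell-1}$.

Restrict to a non-trivial unipotent element, or to a non-zero nilpotent element of
the Lie algebra. Then $S^{m-1}$ becomes $J_m$, and the other indecomposable tilting
modules become sums of copies of $J_\ell$. So on tilting modules $\chi_j$ is the
value of the formal character at $\xi=\exp(\sqrt{-1}\,j\pi/\ell)$. In particular,
$\chi_j$ is multiplicative. Each non-zero exterior power of $S^{m-1}$ is trivial or
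a summand of a tensor power, and so is tilting. Thus
$$\lambda_j(J_m)=\prod_{i=0}^{m-1}(1+\xi^{m-1-2i}t).$$
The formulas follow, since $\xi^2$ has order $\ell$ and $\xi^\ell=\delta$.
\end{proof}

\section{Some polynomial inequalities}
\label{ineq}

In this section and the next, $\ell\ge5$ is prime, and
$$j=\frac{\ell-1}{2},\qquad x=2\cos\frac{\pi}{\ell},\qquad
y=2\cos\frac{j\pi}{\ell}=2\sin\frac{\pi}{2\ell}.$$
Then $y=(\sqrt5-1)/2$ if $\ell=5$, and $0<y<1/2$ if $\ell\ge7$. Let $w=5$ if
$\ell=5$, and $w=2\ell$ if $\ell\ge7$.

The first lemma is a form of the classical Schur concavity of the elementary
symmetric functions.

\begin{lem}
\label{smooth}
Suppose $z_1,\dots,z_d\in[0,x]\cup\{2\}$, $a$ is an integer, $0\le a\le d$, and
$\sum_i(2-z_i)>a(2-x)$. Then $\prod_iP_{z_i}\prec P_x^aP_2^{d-a}$.
\end{lem}

\begin{proof}
The coefficients of $P_zP_{z'}$ are $1$, $z+z'$, $2+zz'$, $z+z'$, $1$. As long as
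there are entries $z<x<z'$, take $z'$ as small as possible, and move $z$ and $z'$
towards each other, keeping their sum fixed, until one of them equals $x$. No
coefficient of the product decreases, and at every stage at most one entry lies
strictly between $x$ and $2$. When the process stops, the entries are all $\le x$
or all $\ge x$. In the second case the hypothesis forces at least $a$ of them to
equal $x$. In both cases they are bounded, after reordering, by $a$ copies of $x$
and $d-a$ copies of $2$, and at least one of these bounds is strict.
\end{proof}

\begin{lem}
\label{blocks}
If $m\in\{\ell-2,\ell-1,\ell\}$, then
$$\lambda_j(J_m)(1+t)^{2w}\ge(1+t^\ell)(1+t)^{2w+m-\ell}.$$
\end{lem}

\begin{proof}
For $m=\ell$ this is an equality. For $m=\ell-1$ it follows from
$\lambda_j(J_{\ell-1})(1+t)\ge1+t^\ell$.

Let $f=\lambda_j(J_{\ell-2})=(1+t^\ell)/P_{\delta y}$. Expanding $1/P_{\delta y}$
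as a power series shows that the coefficients of $f$ have absolute value at most
$1/\cos(\pi/2\ell)$. Put $\gamma=2-\delta y$, so that
$(1+t)^2-\gamma t=P_{\delta y}$. Then
$$f\cdot(1+t)^{2w}
=(1+t^\ell)\sum_{i=0}^{w-1}(\gamma t)^i(1+t)^{2w-2-2i}+(\gamma t)^wf.$$
The term with $i=0$ is the desired lower bound, so it suffices to show that
$$\gamma t(1+t^\ell)(1+t)^{2w-4}+(\gamma t)^wf\ge0.$$
Both summands are symmetric about degree $w+j-\frac12$, and the second begins in
degree $w$. In degrees $w,\dots,w+j-1$ the coefficients of the first are at least
$\gamma\binom{2w-4}{w+j-2}$. It is thus enough to have
$$\binom{2w-4}{w+j-2}\ge\frac{\gamma^{w-1}}{\cos(\pi/2\ell)}.$$
For $\ell=5$ the left side is $6$ and the right side is less than $4$. For
$\ell\ge7$ the left side is $\binom{8j}{5j}\ge56^j$, and the right side is less
than $1.03\,(5/2)^{4j+1}<2.6\cdot40^j$. This suffices, since $j\ge3$.
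\end{proof}

\begin{lem}
\label{gap}
Suppose $u$ and $e$ are positive integers and $e(2-x)\ge(\ell-2)u$. Then
$2e-\ell u\ge2wu$. Let
$$G=(1+t^\ell)^u(1+t)^{2e-\ell u}.$$
\begin{enumerate}
\item[(i)] If $(\ell,u,e)\ne(5,1,8)$, then $P_y^e\prec G$.
\item[(ii)] If $(\ell,u,e)=(5,1,8)$, then $P_y^eP_z\prec GP_z$ for $0<z\le2$, and
the coefficients of $t^i$ in $P_y^e$ and $G$ are different for $0<i<16$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\ge7$ then $e>3\ell u$, since $2-x<\pi^2/\ell^2$. If $\ell=5$ then
$e>7.85u$. The first assertion follows.

The inequality $P_y^e\prec G$ persists when $e$ is increased, since
$P_y\le(1+t)^2$. If it holds for two pairs $(u,e)$, then it holds for their sum. By
symmetry it need only be checked in degrees up to $e$. Differentiating
$P_z^e=\sum c_it^i$ gives
\begin{equation}
\label{rec}
(i+1)c_{i+1}=z(e-i)c_i+(2e-i+1)c_{i-1},\qquad c_{-1}=0,\quad c_0=1.
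\end{equation}

Suppose $\ell\ge7$. It is enough to treat $(u,e)=(1,3\ell)$. As $y<1/2$, it is
enough to show that the coefficients $c_i$ of $P_{1/2}^{3\ell}$ satisfy
$c_i\le\binom{5\ell}{i}$ for $i\le3\ell$. For $0\le i\le5\ell/3$ this follows from
(\ref{rec}) by induction, because in that range
$$\frac{3\ell-i}{2}+\frac{(6\ell-i+1)\,i}{5\ell-i+1}
\le\frac{3\ell-i}{2}+\frac{13}{10}\,i\le5\ell-i.$$
For $5\ell/3\le i\le3\ell$ we use the estimate
$$\binom{b}{i}\ge\frac{1}{\sqrt{2b}}\cdot\frac{b^b}{i^i(b-i)^{b-i}}
\qquad(0<i<b)$$
(Chapter 10, Lemma 7 of \cite{MS}). Since $\ell\ge7$, it gives
$$\binom{5\ell}{i}\ge\frac{(27/4)^{5\ell/3}}{\sqrt{10\ell}}
>\frac{24^\ell}{\sqrt{10\ell}}>(5/2)^{3\ell}=P_{1/2}(1)^{3\ell}\ge c_i.$$

Suppose $\ell=5$. For $(u,e)=(1,8)$, formula (\ref{rec}) gives the following
coefficients, those of $P_y^8$ being rounded up to the next integer.
$$\begin{array}{c|cccccccc}
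i&1&2&3&4&5&6&7&8\\ \hline
G&11&55&165&330&463&473&385&330\\
P_y^8&5&19&48&103&175&259&321&349
\end{array}$$
So the middle coefficient of $G-P_y^8$ lies between $-19$ and $-18$, the two
coefficients on each side of it are at least $64$, and the others in degrees
$1,\dots,15$ are positive. This proves (ii). Taking $z=2$ in (ii) gives
$P_y^e\prec G$ for $(u,e)=(1,9)$.

For $(u,e)=(2,15)$ the inequality is shown by the next table, whose entries for
$P_y^{15}$ are upper bounds obtained from (\ref{rec}).
$$\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\ \hline
G&20&190&1140&4845&15506&38800&77900&128250\\
P_y^{15}&10&56&240&830&2500&6100&13400&26500
\end{array}$$
$$\begin{array}{c|ccccccc}
i&9&10&11&12&13&14&15\\ \hline
G&177650&215765&245500&281200&330600&379525&400520\\
P_y^{15}&47000&76000&111000&149000&184000&208000&217000
\end{array}$$
Finally, $e>7.85u$ implies that $e\ge15b$ if $u=2b$, that $e\ge15b+9$ if
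$u=2b+1\ge3$, and that $e\ge8$ if $u=1$. So the pairs $(1,9)$ and $(2,15)$ yield
all the cases of (i).
\end{proof}

\section{Prime level}
\label{primelevel}

\begin{thm}
\label{primethm}
Under Assumption \ref{setup}, if $\ell\ge5$ then $s=1$.
\end{thm}

\begin{proof}
Suppose $s\ne1$. We first find the Jordan form of $g$ on $M$, whose blocks have
size at most $\ell$. Let $\zeta$ be a primitive $\ell$-th root of unity. Then
$T'=T/\ker(s-1)$ is a free $\Z_\ell[\zeta]$-module of some rank $u\ge1$, with
$\zeta$ acting as $s$. It is a direct sum of $D$-stable free submodules of rank $1$
or $2$. Modulo $\ell$, a summand of rank $1$ is $J_{\ell-1}$. A summand of rank $2$
is an extension of $J_{\ell-1}$ by itself. It has at most two blocks, so it is
$J_{\ell-1}\oplus J_{\ell-1}$ or $J_\ell\oplus J_{\ell-2}$. Thus $M'=T'\otimes K$
has exactly $u$ blocks.

Since $M'$ is a quotient of $M$, the $i$-th largest block of $M$ is at least as
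large as that of $M'$. Since $(g-1)^2$ kills $\ker(s-1)\subset T$, the module
$(g-1)^2M$ is a quotient of $M'$, so at most $u$ blocks of $M$ have size greater
than $2$. Therefore
$$M=M_1\oplus J_2^{\oplus a_2}\oplus J_1^{\oplus a_1},$$
where $M_1$ consists of $u$ blocks of sizes $\ell-2$, $\ell-1$, or $\ell$, and
$J_\ell$ occurs at least as often as $J_{\ell-2}$.

Let $M_0=J_2^{\oplus a}\oplus J_1^{\oplus(2d-2a)}$. By hypothesis
$\wedge^k(M)\cong\wedge^k(M_0)$. So the coefficients of $t^k$ in $\lambda_i(M)$ and
$\lambda_i(M_0)$ agree for each $i$. We show that this cannot hold for both $i=1$
and $i=j$.

Pair each $J_{\ell-2}$ in $M$ with a $J_\ell$, and pair the remaining blocks of odd
size arbitrarily. This writes $M$ as a sum of copies of $J_2$, of $J_1\oplus J_1$,
and of the modules
$$J_{\ell-1},\qquad J_\ell\oplus J_1,\qquad J_\ell\oplus J_\ell,\qquad
J_\ell\oplus J_{\ell-2}.$$
Let $L$ be one of these four, of dimension $2c$. Put $z=x$ for the last and $z=1$
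for the others. By Lemma \ref{green}, the coefficients of $\lambda_1(L)$ are
non-negative, those of $t$ and $t^{2c-1}$ are at most $z$, and those of
$t^2,\dots,t^{2c-2}$ are at most $c-1$. (The coefficients of
$\lambda_1(J_{\ell-2})$ are the numbers $\sin(i\pi/\ell)/\sin(\pi/\ell)\le\ell/2$
for $0<i<\ell$.) Hence
$$\lambda_1(L)\le P_zP_0^{c-1}.$$
Moreover, $2c-z$ is at least $\ell-2$ times the number of blocks of $M_1$ in $L$.
Multiplying, we obtain $\lambda_1(M)\le\prod_{i=1}^dP_{z_i}$ with
$z_i\in\{0,1,x,2\}$ and
$$\sum_i(2-z_i)\ge a_2(2-x)+(\ell-2)u.$$
As $\lambda_1(M_0)=P_x^aP_2^{d-a}$, Lemma \ref{smooth} shows that $e:=a-a_2$
satisfies
$$e(2-x)\ge(\ell-2)u.$$

We may therefore apply Lemma \ref{gap}. Let $b=2e-\dim M_1\ge2wu$, and let
$C=J_2^{\oplus a_2}\oplus J_1^{\oplus(2d-2a)}$. Then
$$M=M_1\oplus J_1^{\oplus b}\oplus C,\qquad M_0=J_2^{\oplus e}\oplus C,$$
and $\lambda_j(C)=P_y^{a_2}P_2^{d-a}$. By Lemma \ref{blocks},
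\begin{equation}
\label{lower}
\lambda_j(M)\ge G\,\lambda_j(C),\qquad\text{while}\qquad
\lambda_j(M_0)=P_y^e\,\lambda_j(C).
\end{equation}
By Lemma \ref{gap} we have $\lambda_j(M_0)\prec\lambda_j(M)$, which is a
contradiction, unless $(\ell,u,e)=(5,1,8)$ and $C=0$. In that case $j=2$ and $M_1$
is $J_4$ or $J_5$, so the inequality in (\ref{lower}) is an equality. The last
assertion of Lemma \ref{gap}ii then gives a contradiction.
\end{proof}

\section{Level nine}
\label{nine}

In this section $\ell=3$ and $n=9$. Over $K$, the pair
$(\wedge^k(h),\Delta^{(1)})$ is a direct sum of pairs $(h_j,\nu_j)$. By Proposition
\ref{jordan}iii and Lemma \ref{pencil},
\begin{equation}
\label{const}
D^{(1)}+\beta(\wedge^k(g)-1)\ \text{ is conjugate to }\ D^{(1)}\
\text{ on }\wedge^k(M),\ \text{ if }-1\ne\beta\in K.
\end{equation}

\begin{lem}
\label{leading}
Suppose $M$ is graded in such a way that $D$ is homogeneous of degree $-w\le-2$,
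and $g-1$ is a sum of homogeneous operators of negative degree. Let $A$ be the
component of $g-1$ of degree $-1$. Then $D+A$ is conjugate to $D$ on $M$.
\end{lem}

\begin{proof}
Taking leading terms gives $AD=DA$ and $A^3=0$, so $(D+A)^3=0$. For
$\tau\in K^\times$, let $\phi_\tau$ act as $\tau^{-i}$ in degree $i$, on $M$ and on
$\wedge^k(M)$. The operator
$$\tau^{-w}\phi_\tau\bigl(D^{(1)}+\tau^{w-1}(\wedge^k(g)-1)\bigr)\phi_\tau^{-1}$$
is a polynomial in $\tau$ with constant term $(D+A)^{(1)}$. Nilpotent conjugacy
classes are stable under non-zero scalars. So by (\ref{const}), $(D+A)^{(1)}$ is in
the closure of the class of $D^{(1)}$. On the other hand,
$$\tau^{-w}\phi_\tau(D+A)\phi_\tau^{-1}=D+\tau^{1-w}A.$$
So $D$ is in the closure of the class of $D+A$, and $D^{(1)}$ is in the closure of
the class of $(D+A)^{(1)}$. Hence $D^{(1)}$ and $(D+A)^{(1)}$ are conjugate.

Suppose $D$ and $D+A$ are not conjugate. Then the Jordan partition of $D+A$
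strictly dominates that of $D$. As all parts are at most $3$, one passes from the
first partition to the second by a non-empty sequence of moves
$$(2)\to(1,1),\qquad(3)\to(2,1),\qquad(3,1)\to(2,2).$$
Their effect on $\lambda_1$ is given, by Lemma \ref{green}, by
$$P_1\prec(1+t)^2,\qquad1+t^3\prec P_1\cdot(1+t),\qquad(1+t^3)(1+t)\prec P_1^2.$$
So no move decreases the coefficient of $t^k$. The last move increases it, since
the blocks not involved in that move have size at most $2$. This contradicts the
conjugacy of $D^{(1)}$ and $(D+A)^{(1)}$.
\end{proof}

\begin{lem}
\label{split3}
We have $(s-1)^2=0$ on $M$.
\end{lem}

\begin{proof}
Split the filtration $\im D\subset\ker D\subset M$ as a vector space, writing
$M=W\oplus W'\oplus W''$. Then $g$ acts on the three graded pieces, and $D$
identifies $W''$ with $W$ compatibly with these actions.

Suppose $g$ is non-trivial on some graded piece. Grade $W$ and $W'$ in degrees
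$1,2,3$, so that the kernel of $(g-1)^i$ is the part of degree $\le i$. Grade $W''$
by means of $D$. Now shift the gradings on $W$, $W'$, $W''$ by $0$, $4$, $8$. Lemma
\ref{leading} applies with $w=8$, and $A$ is non-zero and preserves each of the
three summands. If $A\ne0$ on $W$, then $(D+A)^2=2AD+A^2\ne0$, since the two terms
have different degrees. Otherwise $A$ vanishes on $W$ and $W''$ but not on $W'$,
and $D+A$ has larger rank than $D$. Both cases contradict Lemma \ref{leading}.

So $g$ is trivial on the graded pieces. Place $W$, $W'$, $W''$ in degrees $0$, $1$,
$2$. Lemma \ref{leading} now gives $0=(D+A)^2=A^2=(g-1)^2$. Also $(g-1)D=0$, so
$s-1=(g-1)-D$ has square zero.
\end{proof}

\begin{lem}
\label{trace}
If $f$ is a standard automorphism modulo $9$, then $f+f^{-1}-2$ has trace zero on
each summand of an $f$-stable direct sum decomposition.
\end{lem}

\begin{proof}
It suffices to write $f+f^{-1}-2$ as a commutator $[Y,f]$, since $\pi[Y,f]$ has
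trace zero whenever $\pi$ commutes with $f$. For this we may assume, by Lemma
\ref{shape}, that $f=h_j\otimes(1+3Z)$. As $(1+3Z)+(1+3Z)^{-1}=2$, we have
$f+f^{-1}-2=\sum_i\psi_i\epsilon_if$, with the $\psi_i$ in the commutative algebra
generated by $Z$ and $\epsilon_1,\dots,\epsilon_j$. Let $H_i$ be the projection of
$\B_j$ which fixes the monomials divisible by $\epsilon_i$ and kills the others.
Then $[H_i,f]=\epsilon_if$, and we can take $Y=\sum_i\psi_iH_i$.
\end{proof}

\begin{thm}
\label{ninethm}
Under Assumption \ref{setup}, if $\ell=3$ then $s=1$.
\end{thm}

\begin{proof}
By Lemma \ref{split3}, the idempotent $(1+s+s^2)/3$ lies in $\End(T)$. Thus $T$ is
the direct sum of $\ker(s-1)$ and a free $\Z_3[s]/(s^2+s+1)$-module. Decomposing
both with respect to $D$, we obtain a $g$-stable decomposition $T=\bigoplus T_i$
with ranks $b_i$. For each $i$, either $b_i=2$ and $s=1$ on $T_i$, or
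$b_i\in\{2,4\}$ and $s^2+s+1=0$ on $T_i$. In each case $g$ has determinant $1$ on
$T_i$. A non-zero odd exterior power of $T_i$ has rank $b_i$, and the trace of $g$
on it is $b_i$ or $-b_i/2$, respectively.

If $\sum k_i=k$, then $L=\bigotimes_i\wedge^{k_i}(T_i)$ is a $g$-stable direct
summand of $\wedge^k(T)$, on which $g$ and $g^{-1}$ have the same trace. By Lemma
\ref{trace}, this trace is congruent modulo $9$ to the rank of $L$.

Suppose $s\ne1$. Number the summands so that $s\ne1$ on $T_1$ and $b_1$ is maximal.
If $k$ is odd, we can choose $k_1$ odd and $k_i\in\{0,b_i\}$ for $i>1$. Indeed, the
partial sums of $b_2,b_3,\dots$ run from $0$ to $2d-b_1$ in even steps of size at
most $b_1$. Similarly, if $k$ is even and $T\ne T_1$, we can choose $k_1$ and $k_2$
odd and $k_i\in\{0,b_i\}$ for $i>2$. In these cases the rank $b$ of $L$ is a power
of $2$, and the trace is $-b/2$ or $b/4$. Neither is congruent to $b$ modulo $9$.
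In the remaining case $T=T_1$ has rank $4$ and $k=2$. Then the rank is $6$ and the
trace is $3$, which is again a contradiction.
\end{proof}

\section{Level eight}
\label{eight}

In this section $\ell=2$ and $n=8$.

\begin{lem}
\label{rank2}
The rank of $D$ on $M$ is $a$.
\end{lem}

\begin{proof}
Write $\wedge^k(g)^2=1+2B$. Modulo $4$, the operator $B$ is conjugate to
$\Delta^{(1)}+2\Delta^{(2)}$, so it is nilpotent modulo $2$. Since $s^4=1$, the
eigenvalues of $B$ lie in $\{0,-1\}$. They are therefore $0$, and
$\wedge^k(s^2)=1$. Hence $1+2B=\wedge^k(1+2D)$, and
$$B\equiv D^{(1)}+2D^{(2)},\qquad B^2\equiv2D^{(2)}\pmod4.$$
The square of $\Delta^{(1)}+2\Delta^{(2)}$ is likewise $2\Delta^{(2)}$ modulo $4$.
It follows that $D^{(i)}$ and $\Delta^{(i)}$ have the same rank over $K$, for
$i=1,2$.

It remains to show that, for an operator $A$ of square zero on $K^{2d}$, the sum of
the ranks of $A^{(1)}$ and $A^{(2)}$ is a strictly increasing function of the rank
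of $A$. Write $A=\bigoplus_{i=1}^dc_i\epsilon_i$ with $c_i\in\{0,1\}$. On the
summand of (\ref{planes}) indexed by $S$, the operators $A^{(1)}$ and $A^{(2)}$ are
the first two elementary symmetric functions of the $c_i\epsilon_i$ with $i\in S$.
Change one $c_i$ from $1$ to $0$. By semicontinuity, neither rank increases on any
summand. For $S=\{i\}$ the first rank drops. For $S=\{i,i'\}$ the first rank drops
if $c_{i'}=0$, and the second drops if $c_{i'}=1$. One such $S$ has $m_S>0$.
\end{proof}

In the next two lemmas, a ``module'' is a finite-dimensional $K$-vector space with
commuting operators $g$ and $D$ such that $g^2=1$ and $D^2=0$. On tensors, $g$ acts
diagonally and $D$ acts by the Leibniz rule. On each module put $Q=g+1+D$. Modules
are then the same as modules over $K[Q,D]/(Q^2,D^2)$. For
$(\alpha:\beta)\in{\mathbf P}^1(K)$, let $U_{\alpha:\beta}$ be the plane
$K[\epsilon]/(\epsilon^2)$ with $Q=\alpha\epsilon$ and $D=\beta\epsilon$. Let
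$U=U_{0:1}$, and let $K$ denote the trivial module. Put
$$\eta(L)=\dim(\ker Q/\im Q),\qquad
\iota(L)=\dim\ker Q+\dim(\ker Q\cap\ker D).$$
If $L$ is filtered by submodules, then none of the three dimensions appearing here
decreases when $L$ is replaced by $\gr L$. The formation of $\gr$ commutes with
tensor products and exterior powers.

\begin{lem}
\label{cone}
If $\alpha\ne0$, then $\eta(L\otimes U_{\alpha:\beta})=0$. If $\eta(L)>0$, then
$\eta(L\otimes U)>0$.
\end{lem}

\begin{proof}
On $L\otimes U_{\alpha:\beta}$ we have $Q=Q_L\otimes1+\psi\otimes\epsilon$, where
$\psi=(\alpha+\beta)g_L+\beta$. This is the mapping cone of the endomorphism $\psi$
of the differential module $(L,Q_L)$. Its homology vanishes if and only if $\psi$
is bijective on the homology of $L$. The only eigenvalue of $\psi$ is $\alpha$.
\end{proof}

\begin{lem}
\label{split2}
We have $s=1$ on $M$.
\end{lem}

\begin{proof}
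We must show that $Q=0$ on $M$. Let $M_0=U^{\oplus a}\oplus K^{2d-2a}$. By
Proposition \ref{jordan}iii, $\wedge^k(M)\cong\wedge^k(M_0)$.

The algebra $K[Q,D]/(Q^2,D^2)$ is the group algebra of the Klein four group. Its
indecomposable modules are the following (Theorem 4.3.3 of \cite{Benson}).
\begin{enumerate}
\item[(1)] The free module of rank one. It is an extension of $U_{1:0}$ by itself,
and $D$ has rank $2$.
\item[(2)] For $m\ge0$, the module with basis $e_0,\dots,e_m,f_1,\dots,f_m$ in
which $Qe_i=De_{i-1}=f_i$ for $1\le i\le m$ and all other values of $Q$ and $D$ on
the basis are zero; and its dual. Here $D$ has rank $m$. The span of $e_m$ and
$f_m$ is $U_{1:0}$ if $m>0$. By induction, both modules have filtrations whose
quotients are $K$ and $m$ copies of $U_{1:0}$.
\item[(3)] For $m\ge1$ and each $(\alpha:\beta)$, one iterated extension of $m$
copies of $U_{\alpha:\beta}$. Here $D$ has rank at most $m$. For
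$(\alpha:\beta)=(0:1)$ this is the module $W_m$ with basis
$e_1,\dots,e_m,f_1,\dots,f_m$, where $De_i=f_i$, $Qe_i=f_{i-1}$, $f_0=0$, and $Q$
and $D$ kill the $f_i$.
\end{enumerate}
Using these filtrations and Lemma \ref{rank2}, we obtain
$\gr M=L_1\oplus\cdots\oplus L_d$, where each $L_i$ is $K^2$ or some
$U_{\alpha:\beta}$, and $L_1,\dots,L_a$ are of the second kind. Put $L_i^0=U$ for
$i\le a$, and $L_i^0=K^2$ for $i>a$. We claim that for each $S$,
$$\eta\Bigl(\bigotimes_{i\in S}L_i\Bigr)\le
\eta\Bigl(\bigotimes_{i\in S}L_i^0\Bigr).$$
If $Q\ne0$ on some $L_i$ with $i\in S$, then the left side is zero and the right
side is positive, by Lemma \ref{cone}. Otherwise each $L_i^0$ with $i\in S$ is an
associated graded module of $L_i$, and the claim again holds. Now
$$\eta(\wedge^k(M_0))=\eta(\wedge^k(M))\le\eta(\wedge^k(\gr M)),$$
and each $i$ lies in some $S$ with $m_S>0$. By (\ref{planes}), $Q=0$ on every
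$L_i$. So $M$ is a direct sum of trivial modules and modules $W_m$, and the indices
$m$ add up to $a$.

Suppose some $m$ is at least $2$. Then $M$ has an associated graded module
$W_2\oplus C$, where $C=U^{\oplus(a-2)}\oplus K^{2d-2a}$. Since $U\oplus U$ is an
associated graded module of $W_2$, we have
$$\iota(\wedge^i(W_2)\otimes L)\le\iota(\wedge^i(U\oplus U)\otimes L)$$
for all $i$ and $L$. This inequality is strict if $L=K$ and $1\le i\le3$. For $i=1$
or $3$, the reason is that $Q$ is non-zero on $W_2$ and its dual, and zero on
$U\oplus U$ and its dual. For $i=2$, the kernels of $D$ on the two sides have the
same dimension. On $\wedge^2(U\oplus U)=K^2\oplus\B_2$ the operator $Q$ kills this
kernel, since $D=\epsilon_1+\epsilon_2$ and $Q=\epsilon_1\epsilon_2$ on $\B_2$. On
$\wedge^2(W_2)$ it does not, since $D(e_2\wedge f_2)=0$ and
$Q(e_2\wedge f_2)=f_1\wedge f_2$.

Choose $i\in\{1,2,3\}$ with $k-i$ even and $0\le k-i\le2d-4$. Then $K$ is a direct
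summand of $\wedge^{k-i}(C)$, and so
$$\iota(\wedge^k(M))\le\iota(\wedge^k(W_2\oplus C))<\iota(\wedge^k(M_0)).$$
This is a contradiction. Hence every $m$ is $1$, and $Q=0$ on $M$.
\end{proof}

Let $c$ be an indeterminate, and let $R$ be the localization of $\Z_2[c]$ at the
prime ideal $(2)$. It is a discrete valuation ring with uniformizer $2$. For an
automorphism $f$ of a free $\Z/8\Z$-module of finite rank, let $\mu(f)$ be the
length of the cokernel of $f+1$. Let $\mu'(f)$ be the length over $R$ of the
cokernel of $f-1+2c$, after extension of scalars to $R/8R$.

\begin{lem}
\label{length}
If $f$ is a direct summand of a standard automorphism modulo $8$, then
$\mu'(f)=\mu(f)$.
\end{lem}

\begin{proof}
Lift $f$ to a matrix over $\Z_2$. Then $\mu'(f)$ is the least valuation of a
maximal minor of the block matrix $(f-1+2c\mid8)$, and $\mu(f)$ is the same
quantity after setting $c=1$. So $\mu'(f)\le\mu(f)$ for every $f$. Both functions
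are additive. By Lemma \ref{shape}, it thus suffices to prove equality when
$f=h_j\otimes(1+2Z)$ with $Z$ nilpotent.

In that case $Z+c$ is invertible, and
$$(f-1+2c)(Z+c)^{-1}=(h_j-1)\otimes\kappa+2,\qquad\kappa=(1+2Z)(Z+c)^{-1}.$$
By Lemma \ref{pencil} this is conjugate to $\nu_j\otimes\kappa+2$. Conjugating by
the automorphism that acts as $\kappa^{-i}$ in degree $i$ of $\B_j$, we obtain
$\nu_j\otimes1+2$, which does not involve $c$. The same computation is valid with
$c=1$, so the two lengths agree.
\end{proof}

\begin{thm}
\label{eightthm}
Under Assumption \ref{setup}, if $\ell=2$ then either $s=1$, or $k$ is even and
$s=-1$.
\end{thm}

\begin{proof}
By Lemma \ref{split2}, $s\equiv1\pmod2$. So $s^2\equiv1\pmod4$, and thus $s^2=1$.
The idempotent $(1+s)/2$ splits $T$ into the eigenspaces of $s$, which have even
rank since $\det g=1$. Therefore $T=L_1\oplus\cdots\oplus L_d$, where each $L_i$ is
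$g$-stable of rank $2$ and $s=\pm1$ on $L_i$.

Suppose the conclusion fails. If $k$ is odd, let $L$ be an $L_i$ on which $s=-1$.
If $k$ is even, let $L=L_i\otimes L_{i'}$, where $s$ has opposite signs on the two
factors. By (\ref{planes}), $L$ is a direct summand of $\wedge^k(T)$. Let
$b\in\{2,4\}$ be its rank, and let $f$ be the action of $g$ on it. Then $-f$ is
unipotent, and the kernel of $f+1$ has rank at least $b/2$. So $\mu(f)\ge3b/2$. But
$\det(f-1+2c)=(2c-2)^b$, so $\mu'(f)\le b$. This contradicts Lemma \ref{length}.
\end{proof}

\section{Quadratic twists}
\label{twists}

We return to the abelian variety $X$. A polarization gives an $I$-invariant
non-degenerate alternating form on $H^1_{\et}(\bar X,\Q_\ell)$. We will use the
following results of Grothendieck (3.5, 3.6, 3.8, and 4.3 of \cite{SGA7}).

\begin{thm}
\label{groth}
Suppose $\ell$ is a prime different from $p$.
\begin{enumerate}
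\item[(i)] $X$ is semistable at $v$ if and only if $\rho_\ell(\sigma)$ is unipotent
for all $\sigma\in I$. In that case
$(\rho_\ell(\sigma)-1)(\rho_\ell(\tau)-1)=0$ for all $\sigma,\tau\in I$.
\item[(ii)] $X$ becomes semistable over a finite separable extension of $F$.
\item[(iii)] For $\sigma\in I$, the characteristic polynomial of
$\rho_\ell(\sigma)$ lies in $\Z[t]$ and is independent of $\ell$.
\end{enumerate}
\end{thm}

The second alternative in (c) below is the brief instability of \cite{SZ} (for
$p\ne2$ it is defined there as in (b)). The equivalence of (c) and (d) is Theorem
5.5 of \cite{SZ}, where $v$ is assumed henselian if $p=2$. The equivalence with (b)
is obtained in \S7 of \cite{SZ} under a further restriction on the residue field
when $p=2$. We show that neither restriction is needed.

\begin{prop}
\label{twist}
Suppose $\ell$ is a prime different from $p$. The following are equivalent:
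\begin{enumerate}
\item[(a)] some quadratic twist of $X$ is semistable at $v$,
\item[(b)] $X$ is semistable at $v$, or is purely additive at $v$ and becomes
semistable over a separable quadratic extension of $F$,
\item[(c)] $X$ is semistable at $v$, or is purely additive at $v$ and becomes
semistable over a separable quadratic extension of a finite unramified extension of
$F$,
\item[(d)] for each $\sigma\in I$ there is a sign $\varepsilon(\sigma)$ such that
$\varepsilon(\sigma)\rho_\ell(\sigma)$ is unipotent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=H^1_{\et}(\bar X,\Q_\ell)$. Recall that $X$ is purely additive if and only
if $V^I=0$ (\cite{LenstraOort}; see also \S4 of \cite{SZ}).

Suppose the twist by $\chi$ is semistable. If $\chi$ is trivial on $I$, then $X$ is
semistable. If not, some $\sigma\in I$ has $-1$ as its only eigenvalue, so $V^I=0$,
and $X$ is semistable over the field cut out by $\chi$. So (a) implies (b), which
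implies (c).

Suppose the second alternative in (c) holds. A subgroup $I'$ of index $2$ in $I$
then acts unipotently. Let $W=V^{I'}$ and $\sigma\in I-I'$. Since $V^I=0$, we have
$\sigma=-1$ on $W$. By Theorem \ref{groth}i,
$W^\perp=\sum_{\tau\in I'}(\tau-1)V$ is contained in $W$. So $\sigma=-1$ also on
$V/W$, which is dual to $W^\perp$. Thus (c) implies (d).

Suppose (d) holds. An open normal subgroup of $I$ acts unipotently on $V$, and
hence trivially on the semisimplification of $V$. There each $\sigma$ has finite
order and a single eigenvalue, so it acts as the scalar $\varepsilon(\sigma)$.
Therefore $\varepsilon$ is a continuous character of $I$. It is invariant under
conjugation by the decomposition group $\Gamma$. To obtain (a), it suffices by
Theorem \ref{groth}i to extend $\varepsilon$ to a continuous character
$\Gal(F^s/F)\to\{\pm1\}$.

If $p\ne2$, the only character of $I$ of order $2$ comes from the square root of a
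uniformizer of $F$, and we are done. Suppose $p=2$. Then $\Gamma/I$ is the absolute
Galois group of a field of characteristic $2$, so $H^2(\Gamma/I,\Z/2\Z)=0$ by
Artin--Schreier theory. The exact sequence
$$H^1(\Gamma,\Z/2\Z)\to H^1(I,\Z/2\Z)^\Gamma\to H^2(\Gamma/I,\Z/2\Z)$$
shows that $\varepsilon$ extends to $\Gamma$, which is the absolute Galois group of
the henselization $F^h$. The extension corresponds to a class in $(F^h)^\times$
modulo squares if $F$ has characteristic $0$, and to a class in $F^h$ modulo the
elements $z^2+z$ if $F$ has characteristic $2$. These subgroups are open, by
Hensel's lemma, and $F$ is dense in $F^h$. So the class is represented by an
element of $F$, and this element defines the required character.
\end{proof}

\section{Criteria for semistability}
\label{mainsect}

We begin with a statement about a single element of the inertia group.

\begin{thm}
\label{element}
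Suppose $n\ge5$, $\ell$ is prime, $p\nmid n\ell$, $0<k<2d$, $\sigma\in I$, and
$\varepsilon\in\{\pm1\}$. Then $\varepsilon^k\sigma$ is a standard automorphism of
$H^k_{\et}(\bar X,\Z/n\Z)$ if and only if either $\varepsilon\rho_\ell(\sigma)$ is
unipotent, or $k$ is even and $-\varepsilon\rho_\ell(\sigma)$ is unipotent.
\end{thm}

\begin{proof}
By Theorem \ref{groth}iii, the second condition does not depend on $\ell$. We have
$H^k_{\et}(\bar X,\Z/n\Z)=\wedge^k(H^1_{\et}(\bar X,\Z/n\Z))$, and
$\varepsilon^k\sigma$ is the $k$-th exterior power of $\varepsilon\sigma$. For each
$\ell\ne p$, the operator $g=\varepsilon\rho_\ell(\sigma)$ satisfies (a) and (b) of
Assumption \ref{setup}, by Theorem \ref{groth}i,ii. If $\pm g$ is unipotent, then
$(\pm g-1)^2=0$, as in the proof of Proposition \ref{jordan}. Applying this to the
prime divisors of $n$ gives the ``if'' direction.

Conversely, suppose $\varepsilon^k\sigma$ is standard. If $n$ is divisible by a
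prime $\ge5$, by $9$, or by $8$, then Assumption \ref{setup} holds for that
divisor, and we apply Theorem \ref{primethm}, \ref{ninethm}, or \ref{eightthm}.
Otherwise $n=6$ or $12$, and we argue as in \cite{SZ}. The operator $\wedge^k(g)$
is unipotent modulo $\ell$ for $\ell=2$ and for $\ell=3$. By Theorem
\ref{groth}iii, its eigenvalues are roots of unity whose orders are powers of both
$2$ and $3$. So $\wedge^k(g)$ is unipotent. As in the proof of Proposition
\ref{jordan}, $g$ then has a single eigenvalue $\gamma=\pm1$, and $\gamma^k=1$.
\end{proof}

Combining Theorem \ref{element} with Theorem \ref{groth}i and Proposition
\ref{twist} gives our main result.

\begin{thm}
\label{main}
Suppose $F$ is a field with a discrete valuation $v$ of residue characteristic
$p\ge0$, and $X$ is an abelian variety over $F$. Suppose $k$ and $n$ are integers,
$0<k<2\dim X$, $n\ge5$, and $p\nmid n$. Let $H=H^k_{\et}(\bar X,\Z/n\Z)$.
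\begin{enumerate}
\item[(i)] For odd $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is semistable at $v$,
\item[(b)] every $\sigma\in I$ acts on $H$ as a standard automorphism.
\end{enumerate}
\item[(ii)] For even $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] some quadratic twist of $X$ is semistable at $v$,
\item[(b)] every $\sigma\in I$ acts on $H$ as a standard automorphism.
\end{enumerate}
\item[(iii)] For odd $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] some quadratic twist of $X$ is semistable at $v$,
\item[(b)] for every $\sigma\in I$, one of $\sigma$ and $-\sigma$ acts on $H$ as a
standard automorphism.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}
\label{congruent}
In the setting of Theorem \ref{main}, suppose $Y$ is an abelian variety over $F$
which is semistable at $v$, and suppose
$$H^k_{\et}(\bar X,\Z/n\Z)\cong H^k_{\et}(\bar Y,\Z/n\Z)$$
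as $I$-modules. If $k$ is odd, then $X$ is semistable at $v$. If $k$ is even, then
some quadratic twist of $X$ is semistable at $v$.
\end{cor}

\begin{proof}
Comparing ranks shows that $\dim X=\dim Y$. Condition (b) of Theorem \ref{main}i,ii
holds for $Y$, and therefore for $X$.
\end{proof}

Next we remove the hypotheses at $p=2$ from the criteria of \cite{SZ}. The sets
$N(r)$ and $N'(r)$ were defined in the introduction.

\begin{cor}
\label{nohyp}
Suppose $0<k<2d$, $r>k$, and $n$ is a positive integer not divisible by $p$.
Suppose either $n\notin N(r)$, or $2\le k\le2d-2$ and $n\notin N'(r)$. Then,
for arbitrary $F$ and $v$, the conditions of Proposition \ref{twist} hold if and
only if for each $\sigma\in I$ there is a sign $\varepsilon$ such that
$(\sigma-\varepsilon^k)^r$ kills $H^k_{\et}(\bar X,\Z/n\Z)$.
\end{cor}

\begin{proof}
The vanishing condition and condition (d) of Proposition \ref{twist} depend only on
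the action of $I$, so we may replace $F$ by its henselization. Theorems 5.10 and
6.1 of \cite{SZ} then say that the vanishing condition is equivalent to $X$ being
semistable or briefly unstable. Now apply Proposition \ref{twist}.
\end{proof}

We end by showing that the bound $n\ge5$ cannot be lowered for any $d$ and $k$.

\begin{ex}
\label{sharp}
Let $F=\C((z))$, and let $\sigma$ be a topological generator of $I=\Gal(F^s/F)$.
Let $E$ be an elliptic curve over $F$ of Kodaira type $\mathrm{I}_1$, let $E_4$ be
its twist by $F(\sqrt z)$, and let $E_3$ be an elliptic curve of type
$\mathrm{IV}$.

The groups $H^1_{\et}(\bar E,\Z/4\Z)$ and $H^1_{\et}(\bar E_4,\Z/4\Z)$ are the
quotients of $(\Z/4\Z)[\sigma]$ by $(\sigma-1)^2$ and by $(\sigma+1)^2$. These
polynomials agree modulo $4$, so the modules are isomorphic. On
$H^1_{\et}(\bar E_3,\Z_3)$ the element $\sigma$ has order $3$. It therefore acts as
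$J_2$ modulo $3$, as it does for $E$.

Put $E_1=E_2=E_4$. For $1\le n\le4$, let $X=E_n\times E^{d-1}$ and $Y=E^d$. Then
$$H^k_{\et}(\bar X,\Z/n\Z)\cong H^k_{\et}(\bar Y,\Z/n\Z)$$
as Galois modules, for all $k$. The variety $Y$ is semistable and $X$ is not. If
$d\ge2$, which is automatic when $k$ is even and $0<k<2d$, then $\rho_\ell(\sigma)$
has at least two distinct eigenvalues, so no quadratic twist of $X$ is semistable.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AF} G.\ Almkvist and R.\ Fossum, {\em Decomposition of exterior and
symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and
relations to invariants}, Lecture Notes in Math.\ {\bf 641}, Springer, 1978,
1--111.

\bibitem{Benson} D.\ J.\ Benson, {\em Representations and cohomology I}, Cambridge
Univ.\ Press, 1991.

\bibitem{Carlson} J.\ F.\ Carlson, {\em The varieties and the cohomology ring of a
module}, J.\ Algebra {\bf 85} (1983), 104--143.

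\bibitem{Donkin} S.\ Donkin, {\em On tilting modules for algebraic groups}, Math.\
Z.\ {\bf 212} (1993), 39--60.

\bibitem{FPS} E.\ M.\ Friedlander, J.\ Pevtsova, and A.\ Suslin, {\em Generic and
maximal Jordan types}, Invent.\ Math.\ {\bf 168} (2007), 485--522.

\bibitem{SGA7} A.\ Grothendieck, {\em Mod\`eles de N\'eron et monodromie}, Expos\'e
IX in SGA 7 I, Lecture Notes in Math.\ {\bf 288}, Springer, 1972, 313--523.

\bibitem{LenstraOort} H.\ W.\ Lenstra, Jr.\ and F.\ Oort, {\em Abelian varieties
having purely additive reduction}, J.\ Pure Appl.\ Algebra {\bf 36} (1985),
281--298.

\bibitem{MS} F.\ J.\ MacWilliams and N.\ J.\ A.\ Sloane, {\em The theory of
error-correcting codes}, North-Holland, 1977.

\bibitem{serrelem} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Variations on a theme
of Minkowski and Serre}, J.\ Pure Appl.\ Algebra {\bf 111} (1996), 285--302.

\bibitem{degree} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Semistable reduction of
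abelian varieties over extensions of small degree}, J.\ Pure Appl.\ Algebra
{\bf 132} (1998), 179--193; arXiv:alg-geom/9702004.

\bibitem{banff} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Reduction of abelian
varieties}, in The arithmetic and geometry of algebraic cycles (Banff, 1998),
Kluwer, 2000, 495--513; arXiv:alg-geom/9602014.

\bibitem{SZ} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em \'Etale cohomology and
reduction of abelian varieties}, Bull.\ Soc.\ Math.\ France {\bf 129} (2001),
141--157. Results are numbered as in arXiv:math/9808125.

\end{thebibliography}

\end{document}
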